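\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prs}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness of quadratic multiple Dirichlet series]{On the uniqueness of
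quadratic Weyl group multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quadratic Weyl group multiple Dirichlet series is assembled from its
$p$-parts by twisted multiplicativity. Chinta, Friedberg and Gunnells showed
that the untwisted $p$-part is determined by its denominator and its local
functional equations. We show that multiplicativity need not be assumed. For
every simply-laced root system and every global field of characteristic not
$2$, the untwisted series is, up to a scalar, the only multiple Dirichlet series
that satisfies its global functional equations and the usual polar and growth
conditions. Over $\Q$ the finitely many equations involving characters modulo
$8$ suffice. In the twisted case we prove that the solutions form a
finite-dimensional space, describe this space by local data, and decide, in
every rank at least two, exactly when it is a line. If enough places are removed
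we also give a basis. The proof uses the congruence subgroup property for
$\SL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible simply-laced root system of rank $r$ with Weyl
group $W$, and let $K$ be a global field of characteristic different from $2$.
To a first approximation, the \emph{quadratic Weyl group multiple Dirichlet
series} for $\Phi$ is the sum of $|m_1|^{-s_1}\cdots|m_r|^{-s_r}$ over
$r$-tuples of integers, weighted by one quadratic symbol $\prs{m_i}{m_j}$ for
each edge of the Dynkin diagram. Chinta and Gunnells \cite{CG} corrected this
sum so that it continues to $\C^r$ with $W$ as its group of functional
equations. Chinta, Friedberg and Gunnells \cite{CFG} introduced a version
twisted by a parameter $t=(t_1,\dots,t_r)$. For $\Phi=A_1$ and $K=\Q$ the
untwisted series is essentially $\zeta(s)$, which by Hamburger's theorem
\cite{Ham} is characterized by its functional equation. Our subject is the same
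question in higher rank.

We first recall what is known. The coefficients are twisted multiplicative by
construction, so the series is specified by its $p$-parts. The $p$-part is a
rational function depending on the dominant weight
$\lambda_p=\sum v_p(t_i)\varpi_i$. The paper \cite{CFG} finds its denominator,
confines the support of its numerator to a permutahedron, and proves that for
$\lambda_p=0$ it is the only normalized function with this denominator that
satisfies the local functional equations \cite[Theorem 5.7, Corollary 5.8]{CFG}.
Friedlander \cite{F1} extended this to all root systems and to residue symbols
of any order. She showed that the local solutions have a basis indexed by the
dominant weights $\nu\le\lambda_p$; see also \cite[\S3]{DIPP}. Popa and Walsh
\cite{PW} have proved the corresponding decomposition for symmetrizable
Kac--Moody root systems. Over a rational function field these results also apply
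to the global series \cite{F2,PW}, where they concern the sum of all the
coefficients of a given multidegree. Each of these theorems is about a single
power series in $r$ variables. They determine the individual coefficients of a
global series only if twisted multiplicativity is assumed.

Here we drop that assumption. Let $\cO$ be the ring of $S$-integers of $K$, with
$S$ as in Section~\ref{s:local}; the basic example is $\cO=\Z[1/2]$. Consider
series
\[
Z_A(\s;\Psi)=\sum_m\frac{A(m)\Psi(m)}{|m_1|^{s_1}\cdots|m_r|^{s_r}}
\]
in which the coefficients $A(m)$ are arbitrary numbers of polynomial growth, and
$\Psi$ runs over twists unramified outside $S$. Let $\sA_t$ be the space of $A$
for which these series satisfy the $t$-twisted functional equations, in the
sense of Definition~\ref{def:FE}. Our main result, Theorem~\ref{thm:main}, says
the following.
\begin{itemize}
\item In the untwisted case $\sA_t$ is spanned by the series of \cite{CG}. For
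$\cO=\Z[1/2]$ one needs the functional equations only for characters modulo $8$.
\item For every $t$ the space $\sA_t$ is finite-dimensional. It is the space of
invariants in a tensor product of local spaces $V_p$, taken over the primes
dividing $t_1\cdots t_r$. At all other primes every solution is twisted
multiplicative and has the $p$-part of \cite{CG} (Theorem~\ref{thm:structure}).
\item If the units of $\cO$ surject onto $(\cO/\mathfrak c)^\times$ for an
explicit $\mathfrak c$, then $\sA_t$ has a basis indexed by the $W$-orbits on an
explicit finite set (Corollary~\ref{cor:basis}). It can be larger than the space
obtained by gluing solutions of the local functional equations.
\item For $r\ge2$, the twisted series is determined by its functional equations
if and only if every $\lambda_p$ is zero or minuscule and the symbols
$\prs{\cdot}{p}$ satisfy an independence condition on the units
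(Theorem~\ref{thm:criterion}).
\end{itemize}
The method also applies to bipartite affine diagrams, such as the diagram
$\widetilde D_4$ that governs the fourth moment of quadratic $L$-functions.
There the only freedom in the untwisted series is convolution with an arithmetic
function of one variable (Theorem~\ref{thm:affine}).

The proof has three ingredients. First, the $i$th functional equation says that
$A$, corrected by a Hilbert symbol, is periodic in $m_i$ modulo
$t_i\prod_{j\sim i}m_j$ and equals its own finite Fourier transform. This is
Hamburger's argument in the form given to it by Tate's theory; compare
\cite{KP}. Second, the $r$ periodicities together obey a local--global
principle. We deduce this from theorems of Vaserstein, Liehl and Serre on
$\SL_2(\cO)$, and it takes the place of multiplicativity. Third, the local
components of a solution need not satisfy the local functional equations and may
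be ramified, so the local theory of \cite{CFG} has to be extended to such
functions.

Generation of congruence subgroups is a familiar tool in converse theorems for
$\mathrm{GL}_n$ \cite{CPS}. There is also a converse theorem of a different kind
for double Dirichlet series, due to Diamantis and Goldfeld \cite{DG}, which
relates them to metaplectic Eisenstein series. We do not treat symbols of order
greater than $2$ or root systems with two root lengths. Without the hypothesis
on units, we reduce $\dim\sA_t$ to finite-dimensional linear algebra but give no
closed formula for it.

Section~\ref{s:local} rewrites the local functional equations in terms of Fourier
transforms, and Section~\ref{s:pparts} analyzes the spaces $V_p$.
Section~\ref{s:hasse} proves the local--global principle.
Section~\ref{s:selfdual} classifies the periodic, Fourier-invariant
coefficients. Section~\ref{s:global} shows that these are exactly the
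coefficients of the series satisfying the functional equations.

\section{Local Fourier transforms}\label{s:local}

Throughout, $S$ is a finite set of at least two places of $K$. It contains the
archimedean places and those above $2$, and the ring $\cO$ of $S$-integers is
assumed to be a principal ideal domain. A \emph{prime} is a place $p\notin S$.
Fix a character $\psi=\prod\psi_v$ of the adeles, trivial on $K$, such that
$\psi_p$ has conductor $\cO_p$ for every prime $p$. This is possible since $\cO$
is principal. For $K=\Q$ we take the standard character.

Let $\alpha_i$, $\varpi_i$, $\sigma_i$ be the simple roots, fundamental weights
and simple reflections, with $\ip{\alpha_i}{\alpha_i}=2$. Let $\Lambda$ be the
root lattice, $\tilde\alpha$ the highest root, and $\rho=\sum\varpi_i$. Write
$i\sim j$ for adjacent nodes, and choose $\varepsilon_i\in\{0,1\}$ with
$\varepsilon_i\ne\varepsilon_j$ whenever $i\sim j$. Put
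$X=(\cO\smallsetminus0)^r$, $X_p=(\cO_p\smallsetminus0)^r$ and
$\one=(1,\dots,1)$. Fix a twisting parameter $t\in X$ and define
\[
M_i(m)=t_i\prod_{j\sim i}m_j .
\]
We write $m^i(y)$ for $m$ with its $i$th coordinate replaced by $y$.

In this section and the next $p$ is a fixed prime, with norm $q$, valuation $v$
and uniformizer $\pi$. Write $t_i=\pi^{l_i}\tau_i$ with $\tau_i$ a unit, and
$\lambda=\lambda_p=\sum l_i\varpi_i$. Let $\kappa=\kappa_p$ be the quadratic
character of $\cO_p^\times$. The Hilbert symbol is
\[
(\pi^ku,\pi^nu')=\kappa(-1)^{kn}\kappa(u)^n\kappa(u')^k .
\]
For $M\ne0$ and a function $\varphi$ on $\cO_p/M$ put
\begin{equation}\label{eq:fourier}
(\cF_M\varphi)(z)=\frac1{G(M)}\sum_{y\bmod M}\varphi(y)
\psi_p\Bigl(\frac{yz}M\Bigr),\qquad
G(M)=\sum_{y\bmod M}\psi_p\Bigl(\frac{y^2}M\Bigr).
\end{equation}
If $M=\pi^n\tau$, then $G(M)=q^{n/2}$ for even $n$, and
$G(M)=q^{(n-1)/2}\kappa(\tau)\sum_{u\bmod\pi}\kappa(u)\psi_p(u/\pi)$ for odd $n$.
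In particular $G(uM)=(u,M)G(M)$ for units $u$.

\begin{defin}\label{def:stable}
The \emph{line functions} of $h\colon X_p\to\C$ are
\[
h_{i,m}(y)=(y,M_i(m))^{\varepsilon_i}\,h(m^i(y)).
\]
We call $h$ \emph{periodic} if each $h_{i,m}(y)$ depends only on $y$ modulo
$M_i(m)$. In that case we define $F_ih$ by
$(F_ih)_{i,m}=\cF_{M_i(m)}h_{i,m}$. A vector space of periodic functions is
\emph{stable} if every $F_i$ maps it into itself. The sum of all stable spaces is
stable, and we denote it by $V=V_p$.
\end{defin}

The group $(\cO_p^\times)^r=\Lambda\otimes\cO_p^\times$ acts on functions by
\[
(U(u)h)(m)=h(um)\prod_{\varepsilon_j=0}(u_j,M_j(m)).
\]
The Weyl group acts on this group: $\sigma_i$ replaces $u_i$ by
$u_i^{-1}\prod_{j\sim i}u_j$.

\begin{lemma}\label{lem:units}
If $h$ is periodic then so is $U(u)h$, and $F_iU(u)h=U(\sigma_iu)F_ih$.
\end{lemma}

\begin{proof}
Put $M=M_i(m)$ and $a=\prod_{j\sim i}u_j$, so that $M_i(um)=aM$. For either value
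of $\varepsilon_i$ the definitions give
\begin{equation}\label{eq:Uline}
(U(u)h)_{i,m}(y)=C\,(u_i,M)\,h_{i,um}(u_iy),
\end{equation}
where $C=\prod_{j\ne i,\,\varepsilon_j=0}(u_j,M_j(m^i(1)))$ does not depend on
$u_i$, $y$ or $h$. This proves periodicity. Put $u_i'=a/u_i$. By a change of
variable and the relation $G(aM)=(a,M)G(M)$, the transform of \eqref{eq:Uline}
at $z$ is $C\,(u_i',M)\,(\cF_{aM}h_{i,um})(u_i'z)$. This is \eqref{eq:Uline} for
$\sigma_iu$ and $F_ih$.
\end{proof}

We say that $h$ \emph{has character} $\chi$ if $U(u)h=\chi(u)h$ for all $u$. For
$\alpha\in\Phi$ put $\chi_\alpha(u)=\chi(\alpha\otimes u)$. By \eqref{eq:Uline},
$h_{i,m}$ then transforms under $\cO_p^\times$ by
$\chi_{\alpha_i}\kappa^{v(M_i(m))}$. Such an $h$ is determined by $\chi$ and the
formal series
\[
f_h=e^\lambda\sum_{k\in\Z_{\ge0}^r}a(k)x^k,\qquad
a(k)=h(\pi^{k_1},\dots,\pi^{k_r})\prod_{\varepsilon_j=1}\kappa(\tau_j)^{k_j},
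\]
where $x_i=q^{-1/2}e^{-\alpha_i}$.

\begin{lemma}\label{lem:strings}
Let $h$ have character $\chi$. Fix $i$ and the $k_j$ with $j\ne i$, and put
$B(x)=\sum_{k_i}a(k)x^{k_i}$. Let $n=l_i+\sum_{j\sim i}k_j$ and
$\varsigma=\kappa(-1)^{n\varepsilon_i}$, and let $c\ge0$ be the conductor
exponent of $\omega=\chi_{\alpha_i}\kappa^n$. Put $P=(1-\varsigma x)B$ if $c=0$,
and $P=B$ otherwise.

The corresponding line functions are periodic if and only if $P$ is a polynomial
of degree at most $n-c$. In that case $F_i$ replaces $P(x)$ by
\[
C\,(\sqrt q\,x)^{n-c}P(1/qx),
\]
where $C\ne0$ depends only on $\chi$, $i$ and the parity of $n$. If $\chi=1$
then $C=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Uline} it suffices to consider the line with $m_j=\pi^{k_j}$. On it
$h_{i,m}(\pi^{k_i}u)=\pm\varsigma^{k_i}a(k)\omega(u)$, with a sign independent of
$k_i$, $u$ and $h$.

If $c=0$, the periodic functions transforming by $\omega$ are spanned by the
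characteristic functions $\varphi_k$ of $\pi^k\cO_p$ with $0\le k\le n$. If
$c>0$, they are spanned by the functions $\varphi_k$ with $0\le k\le n-c$, where
$\varphi_k(\pi^ku)=\omega(u)$ and $\varphi_k$ vanishes off $\pi^k\cO_p^\times$.
In both cases $\varphi_k$ corresponds to $P=(\varsigma x)^k$. With
$M=\pi^n\tau_i$ we have
\[
\cF_M\varphi_k=G(M)^{-1}q^{n-c-k}\,\omega(\tau_i)\,g_\omega\,
\overline{\varphi}_{n-c-k},
\]
where $g_\omega=\sum_{u\in(\cO_p/\pi^c)^\times}\omega(u)\psi_p(u/\pi^c)$, which
is $1$ if $c=0$. The lemma follows, with
$C=\varsigma^{n-c}q^{(n-c)/2}\omega(\tau_i)g_\omega/G(M)$.
\end{proof}

Write $f=f^++f^-$, where $f^+$ and $f^-$ collect the terms $e^\xi$ with
$\ip{\xi}{\alpha_i}$ even and odd. For $\chi=1$, Lemma~\ref{lem:strings} says
that $F_i$ acts by
\begin{equation}\label{eq:CG}
f\longmapsto\frac{1-q^{-1/2}e^{\alpha_i}}{1-q^{-1/2}e^{-\alpha_i}}\,\sigma_if^+
+e^{\alpha_i}\sigma_if^- .
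\end{equation}
After division by $e^\lambda$ this is the twisted action of \cite{CFG}. We need
the following facts about it.

\begin{theorem}[{\cite[Lemma 2.1, Theorems 2.2 and 2.4, Remark 2.5]{CFG}}]
\label{thm:CFG}
For each dominant weight $\nu$, the operators \eqref{eq:CG} generate an action
of $W$ on $e^\nu\C(x_1,\dots,x_r)$. Let $D=\prod_{\alpha>0}(1-q^{-1}e^{-2\alpha})$.
There is an invariant $f_\nu$ such that $e^{-\nu}Df_\nu$ is a polynomial in $q$
and the $x_i$, equal to $1$ at $x=0$.
\end{theorem}

\begin{lemma}\label{lem:rational}
Let $Y$ be a $W$-invariant subspace of $e^\lambda D^{-1}\C[x_1,\dots,x_r]$. The
functions $h$ of trivial character with $f_h\in Y$ form a stable space.
\end{lemma}

\begin{proof}
For $f_h\in Y$, each $P$ in Lemma~\ref{lem:strings} is a rational function with
no finite poles other than $\pm1$. By invariance of $Y$, the same is true of
$(\sqrt q\,x)^{n-c}P(1/qx)$. Hence $P$ is a polynomial of degree at most $n-c$.
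\end{proof}

We let $h_p$ be the function of trivial character with series $f_\lambda$. It
lies in $V$, it is fixed by every $F_i$, and $h_p(\one)=1$.

We end the section by removing the Hilbert symbols from the notion of
periodicity. A \emph{shear} in direction $i$ replaces $m_i$ by a nonzero element
of $m_i+M_i(m)\cO_p$. Two points are \emph{equivalent} if a sequence of shears
joins them. The equivalence classes are open. Call $m$ \emph{reduced} at $p$ if
$p$ divides no two adjacent coordinates. Shears preserve the ideals $(m_i,m_j)$
with $i\sim j$, so they preserve this property. If $\lambda=0$, the reduced
points form a single class, that of $\one$: first change each non-unit
coordinate to $1$, and then the others.

\begin{lemma}\label{lem:J}
There is a periodic function $J_p\colon X_p\to\{\pm1\}$ with the following
properties when $\lambda=0$.
\begin{enumerate}
\item[(a)] $J_p=1$ on $(\cO_p^\times)^r$.
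\item[(b)] If $v(m_j)=1$ for one $j\sim i$ and the other coordinates are units,
then $(J_p)_{i,m}=\pm\kappa$ on $\cO_p^\times$.
\end{enumerate}
For any $\lambda$, a function $h$ is periodic if and only if $hJ_p$ is constant
on classes.
\end{lemma}

\begin{proof}
Put $\iota(a,b)=(b,\pi)^{v(b)}$ if $v(a)\ge v(b)$, and
$\iota(a,b)=(a,b)(-a,\pi)^{v(a)}$ if $v(a)\le v(b)$. The two formulas agree when
$v(a)=v(b)$. Since $1+\pi\cO_p$ consists of squares, $\iota(a,b)$ is periodic in
$a$ modulo $b$, and $(a,b)\iota(a,b)$ is periodic in $b$ modulo $a$. Hence
\[
J_p(m)=\prod_{\varepsilon_j=1}\Bigl((m_j,t_j)\prod_{i\sim j}\iota(m_i,m_j)\Bigr)
\]
is periodic. We have $\iota(a,b)=1$ if $b$ is a unit, and $\iota(a,b)=(a,b)$ if
$a$ is a unit. This gives (a) and (b). The last assertion follows by dividing
the line functions of $h$ by those of $J_p$.
\end{proof}

\section{The space of $p$-parts}\label{s:pparts}

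The goal of this section is to describe $V$. Let $V_\chi$ be the space of
elements of $V$ with character $\chi$, so that $F_iV_\chi\subset V_{\sigma_i\chi}$.
Write each dominant weight as $\nu=\nu'+2\nu''$, with $\nu''$ dominant and all
$\ip{\nu'}{\alpha_i}\in\{0,1\}$. This is the decomposition in Steinberg's tensor
product theorem; see \cite{BP} for its role in metaplectic Whittaker theory. Put
\[
\Omega(\lambda)=\{(\nu,\mu)\mid \nu\text{ dominant},\ \nu\le\lambda,\
\mu\in W\nu''\},
\]
with $W$ acting on $\mu$. Recall that there is no dominant weight $\nu<\lambda$
exactly when $\lambda$ is zero or minuscule, and that minuscule weights are
fundamental.

\begin{theorem}\label{thm:local}
\begin{enumerate}
\item[(a)] If $\lambda=0$, then $V=\C h_p$.
\item[(b)] For every $\lambda$, the space $V=\bigoplus V_\chi$ is
finite-dimensional. If $u\equiv\one$ modulo $\pi^{\ip{\lambda}{\tilde\alpha}}$,
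then $U(u)$ acts trivially on it.
\item[(c)] The functions $b_{\nu,\mu}$ with series $e^{2\mu}f_{\nu'}$, for
$(\nu,\mu)\in\Omega(\lambda)$, form a basis of $V_1$. They satisfy
$F_ib_{\nu,\mu}=b_{\nu,\sigma_i\mu}$.
\item[(d)] Let $r\ge2$ and let $\lambda$ be minuscule. If $V_\chi\ne0$ and
$\chi\ne1$, then there is $\mu\in W\lambda$ with
$\chi_\alpha=\kappa^{\ip{\mu}{\alpha}}$ for all $\alpha$.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Corollary 5.8]{CFG}, with no assumption of rationality,
invariance or trivial character. Taking invariants in (c) recovers the dimension
found in \cite{F1}.

We prepare for the proof with two results. The first is an uncertainty
principle, which plays the part of the recursion on height in \cite{PW}. The
\emph{depth} of $m\in X_p$ is $\sum v(m_j)$, and its \emph{weight} is
$\nu=\lambda-\sum v(m_j)\alpha_j$. Thus $\ip{\nu}{\alpha_i}$ equals
\[
\nu_i(m)=v(M_i(m))-2v(m_i).
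\]
A \emph{lowest point} of a nonzero stable space $Y$ is a point of least depth
among those at which some element of $Y$ is nonzero.

\begin{lemma}\label{lem:lowest}
Let $m$ be a lowest point of $Y$, and let $h\in Y$. For each $i$:
\begin{enumerate}
\item[(a)] $\nu_i(m)\ge0$;
\item[(b)] $h_{i,m}$ is supported on $m_i\cO_p$ and is invariant under
translation by $\pi^{\nu_i(m)}m_i\cO_p$;
\item[(c)] $(F_ih)(m)=h(m)$ if $\nu_i(m)=0$, and also if $\nu_i(m)=1$ and $h$ has
trivial character.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=v(m_i)$ and $n=v(M_i(m))$. Every class modulo $\pi^n$ has a representative
of valuation at most $n$, so $k\le n$. By minimality, both $h_{i,m}$ and its
transform $(F_ih)_{i,m}$ are supported on $\pi^k\cO_p/\pi^n$. Hence $h_{i,m}$ is
invariant under $\pi^{n-k}\cO_p$, which is (b). Choosing $h$ with $h(m)\ne0$
gives $n-k\ge k$, which is (a). In both cases of (c), $h_{i,m}$ is a multiple of
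the function $\varphi_k$ in the proof of Lemma~\ref{lem:strings}, with
$\omega=\kappa^n$ and $n-c=2k$. This function is its own transform.
\end{proof}

The second result extends the theorems of \cite{CFG} on the denominator and the
support. Put $D_\alpha(\chi)=1-q^{-1}e^{-2\alpha}$ if $\chi_\alpha^2=1$.
Otherwise put $D_\alpha(\chi)=e^{-(c_\alpha+1)\alpha/2}$, where $c_\alpha$ is the
conductor exponent of $\chi_\alpha$.

\begin{proposition}\label{prop:polytope}
For $h\in V_\chi$, the series $N_h=e^\rho f_h\prod_{\alpha>0}D_\alpha(\chi)$ is
supported in the convex hull of $W(\lambda+\rho)$.
\end{proposition}

\begin{proof}
Let $\Pi(h)$ be the convex hull of the support of $N_h$. We claim that
$\Pi(F_ih)=\sigma_i\Pi(h)$.

Fix a sign $\pm$. This fixes the parity of $n$, and hence the quantities $c$,
$\varsigma$ and $C=C^\pm$ of Lemma~\ref{lem:strings}. Write
$e^\rho D_{\alpha_i}(\chi)f_h^\pm=R^\pm H^\pm$, where
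\[
\begin{array}{lll}
R^\pm=e^{\alpha_i/2}(1+\varsigma x_i),&
H^\pm=e^{\rho-\alpha_i/2}(1-\varsigma x_i)f_h^\pm&\text{if }c=0,\\[2pt]
R^\pm=e^{\alpha_i}(1-x_i^2),&H^\pm=e^{\rho-\alpha_i}f_h^\pm&
\text{if }c=1,\ \chi_{\alpha_i}^2=1,\\[2pt]
R^\pm=1,&H^\pm=e^{\rho-(c+1)\alpha_i/2}f_h^\pm&\text{if }\chi_{\alpha_i}^2\ne1.
\end{array}
\]
By Lemma~\ref{lem:strings}, $H^\pm$ has finitely many terms on each line parallel
to $\alpha_i$. Since $\sigma_i$ fixes $\rho-\alpha_i/2$, the same lemma shows
that passing to $F_ih$ leaves $R^\pm$ alone and replaces $H^\pm$ by
$C^\pm\sigma_iH^\pm$. Let $D'=\prod_{\alpha>0,\,\alpha\ne\alpha_i}D_\alpha(\chi)$.
The corresponding product for $\sigma_i\chi$ is $\sigma_iD'$. Therefore
\[
N_h=\sum_\pm R^\pm\cdot D'H^\pm,\qquad
N_{F_ih}=\sum_\pm C^\pm R^\pm\cdot\sigma_i(D'H^\pm).
\]
As $D'$ is a monomial times an element of $\C[2\Lambda]$, the two summands lie on
different lines parallel to $\alpha_i$. On each line the Newton segment of a
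product is the sum of the Newton segments of the factors, and that of $R^\pm$ is
symmetric about $0$. This proves the claim.

Now $\Pi(h)$ lies in the cone $\lambda+\rho-\sum\R_{\ge0}\alpha_i$. Since $V$ is
stable, the claim shows that $w\Pi(h)$ lies in this cone for all $w\in W$. The
intersection of the $W$-translates of the cone is the convex hull of
$W(\lambda+\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(a) Each $M_i(\one)$ is a unit, so $(F_ih)(\one)=h(\one)$. Hence
$Y=\{h\in V\mid h(\one)=0\}$ is stable. If $Y\ne0$, a lowest point has a dominant
weight $\nu\le0$, so $\nu=0$. Such a point is equivalent to $\one$, and $Y$
vanishes there. Thus $Y=0$.

(b) By maximality, $V$ is preserved by the $U(u)$ and closed under pointwise
limits. Periodic functions are locally constant. So each $h\in V$ is the
pointwise finite sum of its projections $\int\chi(u)^{-1}U(u)h\,du$, and these
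lie in $V_\chi$. Each $V_\chi$ is finite-dimensional by
Proposition~\ref{prop:polytope}. It remains to bound the conductor of $\chi$ when
$V_\chi\ne0$.

Let $m$ be a lowest point of the stable space $\sum_wV_{w\chi}$, and let $\nu$ be
its weight. Replacing $\chi$ by a conjugate, we may assume that $h(m)\ne0$ for
some $h\in V_\chi$. By Lemma~\ref{lem:lowest}(b), the character
$\chi_{\alpha_i}\kappa^{\nu_i(m)}$ is trivial on the units congruent to $1$
modulo $\pi^{\nu_i(m)}$. Hence so is $\chi_{\alpha_i}$. Finally
$\nu_i(m)\le\ip{\nu}{\tilde\alpha}\le\ip{\lambda}{\tilde\alpha}$, because $\nu$
and $\tilde\alpha$ are dominant.

(c) The operator \eqref{eq:CG} sends $e^{2\mu}f_{\nu'}$ to
$e^{2\sigma_i\mu}f_{\nu'}$, and $\nu'+2\mu\le\nu\le\lambda$. So the $b_{\nu,\mu}$
lie in $V_1$ by Lemma~\ref{lem:rational}. By Proposition~\ref{prop:polytope} and
Theorem~\ref{thm:CFG}, the $F_i$ generate an action of $W$ on $V_1$. Let
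$h[\nu,w]$ be the coefficient of $e^\nu$ in the series of $w^{-1}h$. List the
dominant weights $\nu\le\lambda$ as $\nu^1,\dots,\nu^N$, in order of
non-increasing height, and put
\[
Y_a=\{h\in V_1\mid h[\nu^b,w]=0\text{ for all }b<a\text{ and }w\in W\}.
\]
These spaces are stable. By Lemma~\ref{lem:lowest}(a) we have $Y_{N+1}=0$, and no
exponent occurring in $Y_a$ is higher than $\nu=\nu^a$. By
Lemma~\ref{lem:lowest}(c), $h[\nu,w\sigma_i]=h[\nu,w]$ for $h\in Y_a$ whenever
$\ip{\nu}{\alpha_i}\le1$. These $\sigma_i$ generate the stabilizer of $\nu''$. So
$h\mapsto h[\nu,\cdot\,]$ embeds $Y_a/Y_{a+1}$ in the space of functions on
$W\nu''$. The function $b_{\nu,\mu}$ lies in $Y_a$ and maps to the characteristic
function of $\mu$. This proves (c).

(d) Let $\lambda=\varpi_j$. A lowest point must have weight $\lambda$. So after
conjugating $\chi$ we have $h(\one)\ne0$ for some $h\in V_\chi$. For $i\ne j$ the
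function $h_{i,\one}$ is constant, whence $\chi_{\alpha_i}=1$. Suppose that
$\chi_{\alpha_j}^2\ne1$. Lemma~\ref{lem:strings} with $n=1$ gives
$(F_jh)(\one)\ne0$. The same reasoning then gives $(\sigma_j\chi)_{\alpha_i}=1$
for $i\sim j$. But $(\sigma_j\chi)_{\alpha_i}=\chi_{\alpha_i+\alpha_j}
=\chi_{\alpha_j}$, a contradiction. Hence $\chi_{\alpha_j}=\kappa$.
\end{proof}

\section{A local--global principle}\label{s:hasse}

Define shears and equivalence on $X$ as on $X_p$, with $\cO$ in place of $\cO_p$.
Let $T_0$ be the set of primes dividing $t_1\cdots t_r$. In this section the
Dynkin diagram may be replaced by any finite simple graph.

\begin{theorem}\label{thm:hasse}
Two points of $X$ that are equivalent in $X_p$ for every prime $p$ are
equivalent in $X$.
\end{theorem}

For nonzero $a,b\in\cO$, let $E(a,b)$ be the group generated by the matrices
$\left(\begin{smallmatrix}1&ay\\0&1\end{smallmatrix}\right)$ and
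$\left(\begin{smallmatrix}1&0\\by&1\end{smallmatrix}\right)$ with $y\in\cO$. We
use the following theorem, whose hypotheses our set $S$ satisfies.

\begin{theorem}[Vaserstein \cite{Vas}, Liehl \cite{Lie}, Serre \cite{Ser}]
\label{thm:CSP}
Suppose that $|S|\ge2$ and that $S$ contains a place that is not complex. Then
$E(a,b)$ has finite index in $\SL_2(\cO)$, and it contains a principal congruence
subgroup of nonzero level.
\end{theorem}

\begin{lemma}\label{lem:plane}
Let $i\sim j$. Suppose that $m,m'\in X$ are joined in every $X_p$ by shears in
the directions $i$ and $j$. Then they are equivalent in $X$.
\end{lemma}

\begin{proof}
Put $a=M_i(m)/m_j$ and $b=M_j(m)/m_i$. The shears in question act on the column
vector $z=(m_i,m_j)$ through the generators of $E=E(a,b)$. Let $\overline E$ be
the closure of $E$ in $\prod_p\SL_2(\cO_p)$. By Theorem~\ref{thm:CSP} and strong
approximation, $\overline E$ is open and $\overline E\cap\SL_2(K)=E$. It contains
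the local shears at each $p$, so some element of $\overline E$ carries $z$ to
$z'=(m_i',m_j')$.

The variety $\{\gamma\in\SL_2\mid\gamma z=z'\}$ is an affine line over $K$. Its
rational points are dense in its points over the adeles outside $S$. Hence one of
them lies in $\overline E$, and so in $E$. Take a shortest sequence of generators
carrying $z$ to $z'$. No intermediate vector has a zero coordinate, since such a
vector would be entered and left by generators of the same kind, which could be
merged.
\end{proof}

\begin{lemma}\label{lem:onecoordinate}
Let $T\supset T_0$ be a finite set of primes. Suppose that $m,m'\in X$ differ
only in the $i$th coordinate, and that each has coordinates pairwise coprime
outside $T$. If $m_i\equiv m_i'$ modulo $M_i(m)\cO_p$ for all $p\in T$, then $m$
and $m'$ are equivalent.
\end{lemma}

\begin{proof}
Put $M=M_i(m)$, and let $j_1,\dots,j_d$ be the neighbors of $i$. Put $y_0=m_i$.
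For $1\le k\le d$ choose a nonzero $y_k\in\cO$ that is congruent modulo $M\cO_p$
to $m_i'$ if $p\notin T$ divides $m_{j_1}\cdots m_{j_k}$, and to $m_i$ for all
other $p$. Then $y_d\equiv m_i'$ modulo $M$. So it suffices to join
$m^i(y_{k-1})$ to $m^i(y_k)$.

We apply Lemma~\ref{lem:plane} with $j=j_k$. A single shear joins the two points
in $X_p$, unless $p\notin T$ divides $m_j$. At such a prime $y_{k-1}$, $y_k$, the
entries of $t$ and the remaining coordinates of $m$ are all units. There we use
the three shears
\[
(y_{k-1},m_j)\to(y_{k-1},1)\to(y_k,1)\to(y_k,m_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hasse}]
Let $m,m'$ be the two points. Put $N=(\prod t_im_i')^2$, and let $T$ be the set
of primes dividing $N$. For each $p\in T$ choose shears leading from $m$ to $m'$
in $X_p$. Approximate the parameter of each such shear by an element of $\cO$
that is close to $0$ at the other primes of $T$. After applying the resulting
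global shears we may assume that $m\equiv m'$ modulo $N$.

Outside $T$ the point $m'$ is reduced, and hence so is $m$. For $i=1,\dots,r$ in
turn, add to $m_i$ a multiple of $NM_i(m)$ that makes it nonzero and coprime
outside $T$ to the other coordinates. This is possible by the Chinese remainder
theorem, since a prime $p\notin T$ dividing $M_i(m)$ does not divide $m_i$. Now
Lemma~\ref{lem:onecoordinate} lets us replace the coordinates of $m$ by those of
$m'$ one at a time.
\end{proof}

\section{Self-dual coefficients}\label{s:selfdual}

We now combine the previous two sections. Put $K_S=\prod_{v\in S}K_v$,
$|a|=\prod_{v\in S}|a|_v$ and $(a,b)_S=\prod_{v\in S}(a,b)_v$. For
$a,b\in K^\times$, Hilbert reciprocity gives $(a,b)_S=\prod_p(a,b)_p$. Thus for
$u\in\cO^\times$ and nonzero $M\in\cO$, the symbol $(u,M)_S$ is the Jacobi symbol
$\prs uM$.

For a function $A$ on $X$, define line functions, periodicity and $F_i$ by
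\eqref{eq:fourier} and Definition~\ref{def:stable}, using $\cO$,
$(\cdot,\cdot)_S$ and $\prod_p\psi_p$. By the Chinese remainder theorem, $\cF_M$
is the tensor product of the local transforms. The number $g(M)=|M|^{-1/2}G(M)$
is the product of the Weil indices of $y^2/M$ over all primes. By Weil's product
formula \cite{Weil} it depends only on the class of $M$ in
$K_S^\times/K_S^{\times2}$, and we regard $g$ as a function on this finite group.

\begin{defin}
A function $A\colon X\to\C$ is \emph{self-dual} if it is periodic, if $F_iA=A$
for all $i$, and if
\begin{equation}\label{eq:unitrule}
A(um)=A(m)\prod_{\varepsilon_j=0}(u_j,M_j(m))_S,\qquad u\in(\cO^\times)^r .
\end{equation}
\end{defin}

Condition \eqref{eq:unitrule} is a normalization. It extends to $X$ an arbitrary
function on a set of representatives for $X/(\cO^\times)^r$.

For a finite set $T$ of primes put $X_T=\prod_{p\in T}X_p$. On functions on $X_T$
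we let $F_i$ and $U(u)$ act as the products of the local operators.

\begin{theorem}\label{thm:structure}
The formula
\begin{equation}\label{eq:product}
A(m)=\bh(m)\prod_{p\notin T_0}h_p(m)
\end{equation}
gives an isomorphism from the space of $\bh\in\bigotimes_{p\in T_0}V_p$ fixed by
all $F_i$ and all $U(u)$, $u\in(\cO^\times)^r$, onto the space of self-dual
functions. Every self-dual function has polynomial growth.
\end{theorem}

In particular $A_t=\prod_ph_p$ is self-dual. It is the twisted multiplicative
function built from the $p$-parts of \cite{CFG}, with the residue symbols
normalized by the $\varepsilon_i$. For example, let $\cO=\Z[1/2]$ and $t=\one$,
and number the nodes with $\varepsilon_i=0$ first. For positive odd $m$, the
numbers $A_t(m)$ are then the coefficients of the series in \cite[\S6]{CFG},
including the odd Euler factors of its normalizing zeta functions.

The main step in the proof is the following proposition.

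\begin{proposition}\label{prop:adelic}
Let $A$ be self-dual. For finite $T\supset T_0$ there are functions $A_T$ on
$X_T$ such that:
\begin{enumerate}
\item[(a)] $A(m)=A_T(m)\prod_{p\notin T}J_p(m)$ if $m\in X$ is reduced outside
$T$;
\item[(b)] $A_{T'}(x,x')=A_T(x)\prod_{p\in T'\smallsetminus T}J_p(x_p')$ if
$T\subset T'$ and the $x_p'$ are reduced;
\item[(c)] $F_iA_T=A_T$ for all $i$, and $A_T$ lies in $V_p$ as a function of
each $x_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $J=\prod_pJ_p$ is periodic on $X$, so $AJ$ is constant on classes.
Given $x\in X_T$, the Chinese remainder theorem provides $m\in X$ that is
equivalent to $x_p$ at each $p\in T$ and reduced elsewhere. By
Theorem~\ref{thm:hasse} all such $m$ are equivalent. So we may define
\[
A_T(x)=A(m)J(m)\prod_{p\in T}J_p(x_p).
\]
This is periodic in each $x_p$ and satisfies (a) and (b).

Both $A_T$ and $F_iA_T$ are locally constant, so it suffices to compare them on a
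dense set. By Dirichlet's theorem on primes in ray classes, we may use the points
$m\in X$ for which the part of $m_j$ prime to $T$ is a prime $p_j$, with the
$p_j$ distinct. Let $T'=T\cup\{p_j\mid j\ne i\}$ and $M=M_i(m)$. Every point
$m^i(y)$ is reduced outside $T'$, and $(J_p)_{i,m}=1$ for $p\notin T'$. So
$\varphi=A_{i,m}$ is the line function of $A_{T'}$ on
\[
\cO/M=\prod_{p\in T}\cO_p/M\times\prod_{j\sim i}\cO/p_j .
\]

Fix $j\sim i$. By Lemma~\ref{lem:J}(b) we can write
$\varphi=\varphi_1\otimes\kappa+\varphi_2\otimes1_0$. Here $\kappa$ is the
quadratic character of $\cO/p_j$, extended by zero, and $1_0$ is the
characteristic function of $0$. The transform at $p_j$ fixes $\kappa$ and sends
$1_0$ to a nonzero constant. The functions $\kappa$, $1_0$ and $1$ are linearly
independent, so $\cF_M\varphi=\varphi$ forces $\varphi_2=0$. This holds for every
$j\sim i$, and (b) now gives
\[
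\varphi=\pm(A_T)_{i,m}\otimes\bigotimes_{j\sim i}\kappa_{p_j}.
\]
Hence $(A_T)_{i,m}$ is its own transform. This proves that $F_iA_T=A_T$.

Finally, fix $p\in T$, and let $Y$ be the span of the functions of $x_p$ obtained
from $A_T$ by fixing the other variables. Applying $F_i$ at $p$ to $A_T$ has the
same effect as applying the inverse transforms at the other primes. So $Y$ is
stable, and $Y\subset V_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\bh\in\bigotimes V_p$ and define $A$ by \eqref{eq:product}. Then $A$ is
periodic, and $F_iA$ corresponds to $F_i\bh$. For $p\notin T_0$ we have
$h_p=J_p=\pm1$ at reduced points. The points of $X$ reduced outside $T_0$ are
dense in $X_{T_0}$, so $A$ determines $\bh$. By Hilbert reciprocity,
\eqref{eq:unitrule} is then equivalent to the invariance of $\bh$ under the
$U(u)$.

It remains to see that a self-dual $A$ has the form \eqref{eq:product}. The $V_p$
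are finite-dimensional, so Proposition~\ref{prop:adelic}(c) puts $A_T$ in
$\bigotimes_{p\in T}V_p$. By Theorem~\ref{thm:local}(a) and
Proposition~\ref{prop:adelic}(b),
\[
A_T=A_{T_0}\otimes\bigotimes_{p\in T\smallsetminus T_0}h_p .
\]
Given $m$, apply Proposition~\ref{prop:adelic}(a) with $T$ containing every prime
that divides a coordinate of $m$. This yields \eqref{eq:product} with
$\bh=A_{T_0}$.

For $p\notin T_0$, Theorem~\ref{thm:CFG} gives
$|h_p(m)|\le q^{C\sum v(m_i)}$ with $C$ independent of $p$.
Proposition~\ref{prop:polytope} gives a similar bound, up to a constant factor,
for each element of $V_p$ with $p\in T_0$. So $A$ has polynomial growth.
\end{proof}

\begin{corollary}\label{cor:basis}
Let $\mathfrak c=\prod t_i^{\ip{\varpi_i}{\tilde\alpha}}$. The sums of
$\bigotimes_pb_{\nu_p,\mu_p}$ over the orbits of the diagonal action of $W$ on
$\prod_{p\in T_0}\Omega(\lambda_p)$ give linearly independent self-dual
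functions. They form a basis if $\cO^\times\to(\cO/\mathfrak c)^\times$ is
surjective.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:local}(c), these sums form a basis of the $F_i$-invariants
having trivial character at every $p$. If the units surject, then by
Theorem~\ref{thm:local}(b) a vector fixed by $(\cO^\times)^r$ has trivial
character at every $p$.
\end{proof}

Surjectivity can always be arranged by adding to $S$ finitely many primes outside
$T_0$.

\begin{example}
Let $\Phi=A_2$ and $t=(p_1^2p_2^2,1)$, with $p_1,p_2$ distinct primes. The set
$\Omega(2\varpi_1)$ consists of a fixed point and an orbit of size $3$. The local
functional equations have two independent solutions at each $p_i$, and gluing
them gives four global solutions. But $W$ has five orbits on
$\Omega(2\varpi_1)^2$.
\end{example}

To decide uniqueness for every $S$ we need one more source of solutions. Let $t'$
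be a second twisting parameter, and let $A'$ be self-dual for $t'$. For
$d\in(K^\times)^r$ put $c_i(d)=M_i(d)/(t_i'd_i^2)$, and let $\sigma_i*d$ be $d$
with $d_i$ replaced by $c_i(d)d_i$. This operation inverts $c_i$ and multiplies
$c_j$ by $c_i$ for $j\sim i$. For $d\in X$ define
\[
A^d(dm)=|d_1\cdots d_r|^{1/2}A'(m)\quad(m\in X),\qquad A^d=0\text{ off }dX .
\]

\begin{lemma}\label{lem:translate}
Suppose that $d$ and all $\sigma_i*d$ lie in $X$, and that every $c_i(d)$ is a
square in $K_S^\times$. Then, for the parameter $t$, the function $A^d$ satisfies
\eqref{eq:unitrule}, it is periodic, and $F_iA^d=A^{\sigma_i*d}$.
\end{lemma}

\begin{proof}
Put $d_i'=c_i(d)d_i$, $M'=t_i'\prod_{j\sim i}m_j$ and $\varphi=A'_{i,m}$. Then
$M=M_i(dm)=d_id_i'M'$ has the same square class as $M'$ in $K_S^\times$. This
gives \eqref{eq:unitrule} and $G(M)=|d_id_i'|^{1/2}G(M')$. The line function of
$A^d$ through $dm$ is
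\[
|d_1\cdots d_r|^{1/2}\,(d_i,M')_S^{\varepsilon_i}\,\varphi(y/d_i),
\]
where $\varphi$ is extended by zero outside $\cO$. It has period $d_iM'$, which
divides $M$. Since $\cF_{M'}\varphi=\varphi$, the transform of $\varphi(y/d_i)$
modulo $M$ is
\[
G(M)^{-1}|d_i'|\,G(M')\,\varphi(z/d_i')=|d_i'/d_i|^{1/2}\varphi(z/d_i').
\]
Also $(d_i,M')_S=(d_i',M')_S$, so we obtain the line function of
$A^{\sigma_i*d}$. On lines that miss $dX$ both functions vanish.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $r\ge2$. Every self-dual function is a multiple of $A_t$ if and only if both
of the following hold.
\begin{enumerate}
\item[(i)] Every $\lambda_p$ is zero or minuscule.
\item[(ii)] There do not exist a nonempty $\Sigma\subset T_0$ and weights
$\mu_p\in W\lambda_p$ such that
$\prod_{p\in\Sigma}\kappa_p(u)^{\ip{\mu_p}{\alpha}}=1$ for all $u\in\cO^\times$
and $\alpha\in\Phi$.
\end{enumerate}
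\end{theorem}

\begin{proof}
If (i) fails, Corollary~\ref{cor:basis} provides two independent solutions. If
(i) and (ii) hold, Theorem~\ref{thm:local}(d) shows that a vector fixed by
$(\cO^\times)^r$ has trivial character at every $p$. Each $\Omega(\lambda_p)$ is
a single point, so this vector is a multiple of $\bigotimes h_p$.

Suppose that (i) holds and (ii) fails. Choose generators of the primes in
$\Sigma$, and let the $d_i$ be the products of their powers with
$\sum_iv_p(d_i)\alpha_i=\lambda_p-\mu_p$. After moving all the $\mu_p$ by one
element of $W$, we may assume that $|d_1\cdots d_r|$ is as small as possible. Let
$t_i'$ be the part of $t_i$ prime to $\Sigma$. Then $c_i(d)$ has valuation
$\ip{\mu_p}{\alpha_i}$ at $p\in\Sigma$ and valuation $0$ at the other primes. So
$(\cdot,c_i(d))_S$ is trivial on $\cO^\times$. As $\cO$ is principal, it extends
to a quadratic idele class character unramified outside $S$. By class field
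theory it equals $(\cdot,u)_S$ for some $u\in\cO^\times$. After multiplying
$t_i'$ by $u$, we may therefore assume that $c_i(d)$ is a square in $K_S^\times$.

The operations $\sigma_i*$ have a common fixed point over $\overline K$, where
all $c_i=1$. So they are conjugate to the linear reflections and define an action
of $W$. At $p\in\Sigma$ the point $w*d$ has valuation $\lambda_p-w\mu_p\ge0$, and
at the other primes it has valuation $0$. Thus $w*d\in X$. Taking $A'=A_{t'}$ in
Lemma~\ref{lem:translate}, we find that $A=\sum_wA^{w*d}$ is self-dual.

If $w*d$ divides $d$, then by minimality the quotient consists of units. These
units are squares in $K_S^\times$, so $A^{w*d}=A^d$. Hence $A(d)\ne0$. If
$d\ne\one$, then $A(\one)=0$, and $A$ is not a multiple of $A_t$. If $d=\one$,
choose $j$ such that a prime of $\Sigma$ divides $t_j$. For $y$ prime to $T_0$ we
have $A_{j,\one}(y)=A(\one)\prs y{t_j'}$ and $(A_t)_{j,\one}(y)=\prs y{t_j}$.
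These are not proportional, since $t_j$ is squarefree.
\end{proof}

\begin{example}
Let $\cO=\Z[1/2]$, $\Phi=A_r$ with $r\ge2$, and $t=(p,1,\dots,1)$ with $p$ an odd
prime. The local functional equations determine every local factor. The global
functional equations determine the series if and only if $p\not\equiv1\pmod 8$.
\end{example}

We close the section with the affine case. The local counterpart of the next
theorem is due to Bucur and Diaconu \cite{BD} for $\widetilde D_4$; see \cite{PW}
in general. Lemma~\ref{lem:J}, Lemma~\ref{lem:lowest},
Proposition~\ref{prop:adelic} and Lemma~\ref{lem:translate} hold, with the same
proofs, for any bipartite simple graph.

\begin{theorem}\label{thm:affine}
Replace the Dynkin diagram by a bipartite simply-laced affine diagram with null
root $\delta=(\delta_1,\dots,\delta_r)$, and let $t=\one$. Write
$a^\delta=(a^{\delta_1},\dots,a^{\delta_r})$. A self-dual function is determined
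by its values at the points $a^\delta$. If $A_0$ is self-dual and $A_0(\one)=1$,
then the self-dual functions are exactly the functions
\[
A(m)=\sum_{(a):\ a^\delta\mid m}c(a)\,A_0(m/a^\delta),
\]
where $c$ is an arbitrary function on the nonzero ideals of $\cO$.
\end{theorem}

\begin{proof}
We have $\sum\delta_i\nu_i(m)=0$. So at a lowest point all $\nu_i(m)$ vanish, and
its vector of valuations is $k\delta$ for some $k\ge0$. Let $X_p(k)$ be the set
of points with these valuations. Let $Y_k$ be the largest stable space that
vanishes in depth less than $k\sum\delta_i$. By Lemma~\ref{lem:lowest}(b) and
(c), each $h\in Y_k$ has constant absolute value on $X_p(k)$ and agrees with
$F_ih$ there. Hence the elements of $Y_k$ vanishing on $X_p(k)$ form a stable
space, which must be $Y_{k+1}$. By induction, an element of $V_p$ that vanishes
on $X_p(k')$ for all $k'<k$ lies in $Y_k$. In particular, one that vanishes on
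every $X_p(k)$ is zero.

Let $A\ne0$ be self-dual, and choose $T$ with $A_T\ne0$. Changing one variable at
a time, we find $(k_p)$ such that $A_T$ does not vanish identically on
$\prod_{p\in T}X_p(k_p)$. Take $(k_p)$ minimal. Then $|A_T|$ is a nonzero
constant on this set, again by changing one variable at a time. So
$A(a^\delta)\ne0$ for a generator $a$ of $\prod p^{k_p}$. This proves the first
assertion.

By \eqref{eq:unitrule} we have $A_0(u^\delta m)=A_0(m)$ for $u\in\cO^\times$, so
the displayed sum is well defined. It is self-dual by Lemma~\ref{lem:translate},
since $c_i(a^\delta)=1$. Its values at the points $a^\delta$ form the Dirichlet
convolution of $c$ with the invertible function $a\mapsto A_0(a^\delta)$. They
can therefore be prescribed at will.
\end{proof}

\section{The global multiple Dirichlet series}\label{s:global}

It remains to identify self-duality with the functional equations. Everything up
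to the end of the proof of Theorem~\ref{thm:analytic} is valid for any bipartite
simple graph.

Let $\cM$ be the space of finite linear combinations $\Psi$ of unitary characters
of $(K_S^\times)^r$ that satisfy \eqref{eq:unitrule} on $(K_S^\times)^r$. Call
$\Psi$ \emph{quadratic} if it is invariant under squares. For $\cO=\Z[1/2]$,
restriction to positive odd $m$ identifies the quadratic $\Psi$ with the linear
combinations of $r$-tuples of Dirichlet characters modulo $8$. If $A$ satisfies
\eqref{eq:unitrule} and has polynomial growth in $|m_1\cdots m_r|$, then
\[
Z_A(\s;\Psi)=\sum_{m\in X/(\cO^\times)^r}
\frac{A(m)\Psi(m)}{|m_1|^{s_1}\cdots|m_r|^{s_r}}
\]
converges absolutely when all $\Re s_j$ are large.

Let $\eta$ be a unitary character of $K_S^\times$. We say that $\Psi\in\cM$ has
\emph{type} $(i,\eta)$ if
\[
\Psi(m)=(m_i,M_i(m))_S^{\varepsilon_i}\,\eta(m_i)\,\Psi'(m)
\]
with $\Psi'$ independent of $m_i$. Wherever $\Psi(m)\ne0$, we then have
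$\eta(u)=(u,M_i(m))_S$ for $u\in\cO^\times$. Since $g(uM)=(u,M)_S\,g(M)$, the
function
\[
\Psi^*(m)=g(M_i(m))\,\eta\bigl(M_i(m)/m_i^2\bigr)\,\Psi(m)
\]
lies in $\cM$. It has type $(i,\eta^{-1})$.

For a Schwartz--Bruhat function $f$ on $K_S$, let $\hat f$ be its Fourier
transform with respect to $\prod_{v\in S}\psi_v$ and the self-dual measure. Put
$\zeta(f,\eta,s)=\int f(x)\eta(x)|x|^s\,d^\times x$. Tate's gamma factor
\cite{Tate} is defined by
$\zeta(\hat f,\eta^{-1},1-s)=\gamma_S(s,\eta)\zeta(f,\eta,s)$. Finally, let
$\sigma_i\s$ be obtained from $\s$ by replacing $s_i$ by $1-s_i$, and $s_j$ by
$s_j+s_i-1/2$ for $j\sim i$.

\begin{defin}\label{def:FE}
The series $Z_A$ \emph{satisfies the functional equations} if the following holds
for all $i$ and $\eta$ and every $\Psi$ of type $(i,\eta)$. For each $b>0$, the
function $Z_A(\s;\Psi)$ continues meromorphically to $\Re s_i>-b$ when the other
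$\Re s_j$ exceed a bound depending on $b$. There it has at most simple poles, on
the hyperplanes $s_i=s_0$ with $\eta=|\cdot|^{s_0-1}$. Away from these it has
finite order in $s_i$ in vertical strips, and
\begin{equation}\label{eq:FE}
Z_A(\s;\Psi)=\gamma_S(s_i,\eta^{-1})\,|t_i|^{1/2-s_i}\,Z_A(\sigma_i\s;\Psi^*).
\end{equation}
\end{defin}

Equation \eqref{eq:FE} is the one obtained, as in \cite{CG}, by applying the
functional equation of a Hecke $L$-function to the sum over $m_i$. We do not
assume continuation to all of $\C^r$.

\begin{theorem}\label{thm:analytic}
Let $A$ satisfy \eqref{eq:unitrule} and have polynomial growth. Then $Z_A$
satisfies the functional equations if and only if $A$ is self-dual. If $K=\Q$, it
is enough to assume the conditions of Definition~\ref{def:FE} for quadratic
$\Psi$.
\end{theorem}

We first treat one variable. The next lemma also holds, with the same proof, for
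$K=\Q$, $S=\{\infty\}$ and odd $M$.

\begin{lemma}\label{lem:hamburger}
Let $M\in\cO$ be nonzero. Let $\varphi$ be a function of polynomial growth on
$\cO\smallsetminus0$ with $\varphi(uy)=\prs uM\varphi(y)$ for $u\in\cO^\times$.
For each unitary $\eta$ that restricts to $\prs\cdot M$ on $\cO^\times$, put
$L(s,\eta)=\sum_{(y)}\varphi(y)\eta(y)|y|^{-s}$. The following are equivalent.
\begin{enumerate}
\item[(a)] The function $\varphi$ is periodic modulo $M$, and
$\cF_M\varphi=\varphi$.
\item[(b)] Each $L(s,\eta)$ continues to $\C$ with at most simple poles where
$\eta=|\cdot|^{s-1}$, has finite order in vertical strips, and satisfies
\[
L(s,\eta)=g(M)\eta(M)|M|^{1/2-s}\gamma_S(s,\eta^{-1})L(1-s,\eta^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta_f(x)=\sum_{y\ne0}\varphi(y)f(xy)$ for $x\in K_S^\times$. We show that
both conditions are equivalent to the existence of constants $c,c'$ such that
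\begin{equation}\label{eq:theta}
\Theta_f(x)+cf(0)=\frac{g(M)}{|M|^{1/2}|x|}
\Bigl(\Theta_{\hat f}\Bigl(\frac1{Mx}\Bigr)+c'\hat f(0)\Bigr)
\end{equation}
for all $f$ and $x$.

The lattice $\cO\subset K_S$ is its own dual. So Poisson summation shows that (a)
implies \eqref{eq:theta}, with $c=c'=\varphi(M)$. Conversely, at $x=1$ the right
side of \eqref{eq:theta} does not change when $f$ is translated by an element of
$M\cO$. Hence $\varphi$, extended by $\varphi(0)=c$, is periodic. Comparing
\eqref{eq:theta} with Poisson summation then gives $\cF_M\varphi=\varphi$.

For large $\Re s$ we have
\[
\int_{K_S^\times/\cO^\times}\Theta_f(x)\eta(x)^{-1}|x|^s\,d^\times x
=L(s,\eta)\,\zeta(f,\eta^{-1},s).
\]
Assume \eqref{eq:theta} and split the integral at $|x|=1$, as in \cite{Tate}. We
find that it continues to $\C$, is bounded in vertical strips away from its
poles, and equals
\begin{equation}\label{eq:dual}
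g(M)\eta(M)|M|^{1/2-s}L(1-s,\eta^{-1})\,\zeta(\hat f,\eta,1-s).
\end{equation}
The poles are simple. They lie where $\eta=|\cdot|^{s-1}$ or $\eta=|\cdot|^s$,
and their residues are fixed multiples of $\hat f(0)$ and $f(0)$ respectively.
Taking $f$ supported near $1$ locates the poles of $L(s,\eta)$. Taking $f$ so
that $\zeta(f,\eta^{-1},s)$ is a product of archimedean gamma factors shows that
$L(s,\eta)$ has finite order. This gives (b).

Conversely, assume (b). Then $L(s,\eta)\zeta(f,\eta^{-1},s)$ equals
\eqref{eq:dual}. Use the first expression for $\Re s\ge1/2$ and the second for
$\Re s\le1/2$. This shows that the function has finite order, and that its poles
and residues are as just described. For number fields it decays rapidly on
distant vertical lines, and hence between them by the Phragm\'en--Lindel\"of
principle. For function fields it is periodic in $\Im s$. The group
$K_S^\times/\cO^\times$ is the product of a compact group with $\R$ or $\Z$.
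Mellin inversion and a shift of contour show that the two sides of
\eqref{eq:theta} have the same Fourier coefficients along the compact group. The
residues occur only for its trivial character, and they supply $c$ and $c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Fix $i$, and let $L_m$ be the series of Lemma~\ref{lem:hamburger} for
$\varphi=A_{i,m}$ and $M=M_i(m)$. For $\Psi$ of type $(i,\eta)$ we have
\begin{equation}\label{eq:fibres}
Z_A(\s;\Psi)=\sum_{(m_j),\,j\ne i}\Psi'(m)\,L_m(s_i,\eta)
\prod_{j\ne i}|m_j|^{-s_j}.
\end{equation}
Term by term, \eqref{eq:FE} is the equation in Lemma~\ref{lem:hamburger}(b). Let
$R(s_i)$ be a factor with simple zeros at the permitted poles. We take $R=1$ if
there are none. Otherwise we take $s_i-s_0$ for number fields, and
$1-Q^{s_0-s_i}$ for function fields, where $|K_S^\times|=Q^\Z$.

Suppose that $A$ is self-dual. By the lemma and the Phragm\'en--Lindel\"of
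principle, $R(s_i)L_m(s_i,\eta)$ is bounded in each vertical strip by a fixed
polynomial in $|s_i|$ and the $|m_j|$. So \eqref{eq:fibres} converges when the
$\Re s_j$ with $j\ne i$ are large, and Definition~\ref{def:FE} is satisfied.

Conversely, assume the functional equations. Fix $m^0\in X$ and a character
$\eta$ restricting to $\prs{\cdot}{M_i(m^0)}$ on $\cO^\times$. We first construct
$\Psi$ of type $(i,\eta)$ with $\Psi(m^0)\ne0$. Put
\[
\Psi_0(m^0uz^2)=\prod_{\varepsilon_j=0}(u_j,M_j(m^0))_S,\qquad
u\in(\cO^\times)^r,\ z\in(K_S^\times)^r,
\]
and let $\Psi_0$ vanish elsewhere. Then $\Psi_0\in\cM$, since $(u,u')_S=1$ for
units. The factors by which $(m_i,M_i(m))_S^{\varepsilon_i}\Psi_0(m)$ transforms
under units do not involve $m_i$. Expanding this function in characters of $m_i$
therefore writes $\Psi_0$ as a sum of elements of $\cM$ of types $(i,\eta_0)$.
One of them is nonzero at $m^0$, and we multiply it by $(\eta/\eta_0)(m_i)$. The
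result is quadratic if $\eta$ is.

Next we isolate a single term of \eqref{eq:fibres}. Take a wide strip in $s_i$,
and fix the other $\Re s_j$ large. Near the right edge of the strip the left side
of \eqref{eq:FE} converges absolutely, and near the left edge the right side
does. By the Phragm\'en--Lindel\"of principle, $R(s_i)Z_A(\s;\Psi)$ is bounded in
the strip by a polynomial in $|s_i|$, uniformly in the other $\Im s_j$. Multiply
it by $\prod_{j\ne i}|m_j^0|^{s_j}$ and average over $|\Im s_j|\le H$, $j\ne i$.
As $H\to\infty$ the averages converge near both edges, and so throughout the
strip by Vitali's theorem. This gives the continuation, growth and functional
equation of the finite sum
\[
\sum_{|m_j|=|m_j^0|,\ j\ne i}\Psi'(m)L_m(s_i,\eta).
\]
We may multiply $\Psi$ by characters of $K_S^\times/\cO^\times$ in the variables
$m_j$, $j\ne i$, and these characters separate ideals. So $L_{m^0}$ satisfies
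condition (b) of Lemma~\ref{lem:hamburger}, and $A$ is self-dual.

Finally let $K=\Q$, and assume the conditions only for quadratic $\Psi$. The last
sum has a single term, so we obtain condition (b) for every quadratic $\eta$.
Neither condition of the lemma changes if $M$ is multiplied by a unit. We may
therefore take $M$ to be a positive integer prime to $S$. Choose
$\eta=(\cdot,M^*)_S$, where $M^*=\pm M\equiv1\pmod4$. At each finite $\ell\in S$
this character is unramified, with $\eta_\ell(\ell)=\prs\ell M$. It is trivial on
positive integers prime to $S$. Hence
\[
\sum_{y\ge1}\varphi(y)y^{-s}=L(s,\eta)\prod_{\ell\in S,\ \ell<\infty}
\bigl(1-\eta_\ell(\ell)\ell^{-s}\bigr)^{-1}.
\]
The Euler factors absorb the finite part of $\gamma_S$. So this series satisfies
the equation in (b) for the ring $\Z$ and the set of places $\{\infty\}$. That
equation also excludes poles with $\Re s\le0$, because $\gamma_\infty$ is
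holomorphic there and vanishes at $0$ when $\eta_\infty=1$. For $\Z$ the only
characters to be considered are $\eta_\infty$ times imaginary powers of
$|\cdot|$. The lemma thus shows that $\varphi|_\Z$ is periodic modulo $M$ and
fixed by $\cF_M$. Clearing denominators by a unit gives the same for $\varphi$.
\end{proof}

Combining Theorem~\ref{thm:analytic} with Theorem~\ref{thm:structure},
Corollary~\ref{cor:basis} and Theorem~\ref{thm:criterion} gives our main result.

\begin{theorem}\label{thm:main}
Let $\Phi$ be irreducible and simply-laced. Let $\sA_t$ be the space of functions
$A$ of polynomial growth, normalized by \eqref{eq:unitrule}, such that $Z_A$
satisfies the functional equations.
\begin{enumerate}
\item[(a)] If $t=\one$, then $\sA_t=\C A_t$.
\item[(b)] For every $t$, the space $\sA_t$ is finite-dimensional and consists of
the functions described in Theorem~\ref{thm:structure}.
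\item[(c)] Its dimension is at least the number of $W$-orbits on
$\prod_{p\in T_0}\Omega(\lambda_p)$. Equality holds if
$\cO^\times\to(\cO/\mathfrak c)^\times$ is surjective.
\item[(d)] For $r\ge2$, we have $\sA_t=\C A_t$ if and only if conditions
\textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:criterion} hold.
\end{enumerate}
If $K=\Q$, the space $\sA_t$ is unchanged when the functional equations are
imposed only for quadratic $\Psi$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BP} V.~Buciumas and M.~M.~Patnaik, \emph{Metaplectic covers of $p$-adic
groups and quantum groups at roots of unity}, arXiv:2211.03724.

\bibitem{BD} A.~Bucur and A.~Diaconu, \emph{Moments of quadratic Dirichlet
$L$-functions over rational function fields}, Mosc. Math. J. \textbf{10} (2010),
485--517.

\bibitem{CFG} G.~Chinta, S.~Friedberg, and P.~E.~Gunnells, \emph{On the $p$-parts
of quadratic Weyl group multiple Dirichlet series}, J. Reine Angew. Math.
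\textbf{623} (2008), 1--23. Numbering as in arXiv:math/0612595.

\bibitem{CG} G.~Chinta and P.~E.~Gunnells, \emph{Weyl group multiple Dirichlet
series constructed from quadratic characters}, Invent. Math. \textbf{167} (2007),
327--353.

\bibitem{CPS} J.~W.~Cogdell and I.~I.~Piatetski-Shapiro, \emph{Converse theorems
for $\mathrm{GL}_n$}, Publ. Math. IH\'ES \textbf{79} (1994), 157--214.

\bibitem{DIPP} A.~Diaconu, B.~Ion, V.~Pa\c sol, and A.~A.~Popa, \emph{Residues of
quadratic Weyl group multiple Dirichlet series}, arXiv:2307.06223.

\bibitem{DG} N.~Diamantis and D.~Goldfeld, \emph{A converse theorem for double
Dirichlet series}, Amer. J. Math. \textbf{133} (2011), 913--938.

\bibitem{F1} H.~Friedlander, \emph{On the $p$-parts of Weyl group multiple
Dirichlet series}, arXiv:1509.07400.

\bibitem{F2} H.~Friedlander, \emph{Twisted Weyl group multiple Dirichlet series
over the rational function field}, arXiv:1811.00988.

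\bibitem{Ham} H.~Hamburger, \emph{\"Uber die Riemannsche Funktionalgleichung der
$\zeta$-Funktion}, Math. Z. \textbf{10} (1921), 240--254.

\bibitem{KP} J.~Kaczorowski and A.~Perelli, \emph{On the structure of the Selberg
class, I: $0\le d\le1$}, Acta Math. \textbf{182} (1999), 207--241.

\bibitem{Lie} B.~Liehl, \emph{On the group $\SL_2$ over orders of arithmetic
type}, J. Reine Angew. Math. \textbf{323} (1981), 153--171.

\bibitem{PW} A.~A.~Popa and J.~Walsh, \emph{A decomposition of Weyl group
multiple Dirichlet series for symmetrizable Kac--Moody root systems},
arXiv:2607.11834.

\bibitem{Ser} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour
$\SL_2$}, Ann. of Math. (2) \textbf{92} (1970), 489--527.

\bibitem{Tate} J.~Tate, \emph{Fourier analysis in number fields and Hecke's
zeta-functions}, in Algebraic Number Theory (J.~W.~S.~Cassels and A.~Fr\"ohlich,
eds.), Academic Press, 1967, 305--347.

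\bibitem{Vas} L.~N.~Vaserstein, \emph{On the group $\SL_2$ over Dedekind rings of
arithmetic type}, Mat. Sb. (N.S.) \textbf{89(131)} (1972), 313--322.

\bibitem{Weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires},
Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
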